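\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bs}{\overline{\sigma}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Abelian graphs and chains of cliques]{Permutation module decompositions for Hessenberg varieties associated with abelian graphs and chains of cliques}
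\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong, and Lee conjectured that the cohomology of a regular semisimple Hessenberg variety is a direct sum of permutation modules, one inside the cyclic module of each admissible Hessenberg Schubert class. Cho and Park proved this for lollipop graphs. We prove it for every abelian Hessenberg function, and for every graph obtained from an abelian one by attaching an arbitrary chain of complete or almost complete graphs. For the chains themselves we give the partitions and the generators explicitly. The proof constructs classes that pair triangularly with the Hessenberg Schubert varieties, and computes the pairings on a toric variety.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hessenberg function} is a nondecreasing map $h\colon[n]\to[n]$ with $h(i)\ge i$. Its graph $G_h$ has vertex set $[n]$ and edges $\{i,j\}$ for $i<j\le h(i)$. Shareshian and Wachs \cite{SW} introduced the chromatic quasisymmetric function
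\[X_{G_h}(\mathbf x;q)=\sum_{\kappa\text{ proper coloring}}q^{\operatorname{asc}(\kappa)}\mathbf x^\kappa\]
and conjectured that it is $e$-positive. Hikita \cite{Hik} proved this at $q=1$, and the graded statement is the main theorem of the recent preprint \cite{OAI}. On the geometric side, the cohomology of the regular semisimple Hessenberg variety $\Hess(S,h)$ carries Tymoczko's dot action of $\Sn_n$.

\begin{theorem}[\cite{BC,GP}]\label{thm:BC}
We have $\omega X_{G_h}(\mathbf x;q)=\sum_d\operatorname{ch}H^{2d}(\Hess(S,h))\,q^d$.
\end{theorem}

Thus $e$-positivity says that the cohomology is abstractly a sum of permutation modules $M^\lambda$. It does not say where the summands lie. Cho, Hong, and Lee \cite{CHL1,CHL2} proposed to find them using the classes $\sigma_w$ of the closures of the Bia{\l}ynicki-Birula cells. A permutation $w$ is \emph{admissible} if $w^{-1}(w(i)+1)\le h(i)$ whenever $w(i)<n$. Let $\G_h$ be the set of admissible permutations, and let $\G_h^d$ consist of those whose class has degree $2d$.

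\begin{conjecture}[{\cite[Conjecture 1.3]{CHL2}}]\label{conj:CHL}
There are elements $\widehat\sigma_w\in\C\Sn_n\sigma_w$ and partitions $\lambda(w)$ such that $\C\Sn_n\widehat\sigma_w\cong M^{\lambda(w)}$ and
\[H^{2d}(\Hess(S,h))=\bigoplus_{w\in\G_h^d}\C\Sn_n\widehat\sigma_w .\]
\end{conjecture}

This was proved for paths in \cite{CHL1}, for $d=1$ in \cite{CHL2}, and for lollipop graphs by Cho and Park \cite{CP}. A lollipop is a complete graph with a path attached. We generalize both of its parts.

We call $h$ \emph{abelian} if $G_h$ has no three pairwise nonadjacent vertices, as in \cite{HP}. We call $h$ an \emph{extension} of a Hessenberg function $h'$ on $[b]$, where $b<n$, if for some $\epsilon\in\{0,1\}$
\[h(i)=h'(i)\ \ (i<b),\qquad h(b)=n-\epsilon,\qquad h(i)=n\ \ (i>b).\]
So $G_h$ is obtained by attaching to $G_{h'}$ the complete graph on $[b,n]$, with the edge $\{b,n\}$ removed if $\epsilon=1$.

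\begin{thmx}\label{thm:A}
Conjecture~\ref{conj:CHL} holds in every degree if $h$ is abelian, or is obtained from an abelian Hessenberg function by any number of extensions.
\end{thmx}

Starting from a single vertex we obtain the \emph{almost $K$-chains} of Tom \cite{Tom}. These include all chains of cliques glued at single vertices, and in particular paths, lollipops and barbells. Theorem~\ref{thm:A} also covers the melting lollipops of \cite{HNY}. For almost $K$-chains the decomposition is explicit.

\begin{thmx}\label{thm:B}
Let $G_h$ be an almost $K$-chain. Then Conjecture~\ref{conj:CHL} holds with the partitions $\lambda(w)$ and the classes $\widehat\sigma_w$ of Definition~\ref{def:explicit}. The stabilizer of $\widehat\sigma_w$ is a Young subgroup of type $\lambda(w)$, and
$X_{G_h}(\mathbf x;q)=\sum_d q^d\sum_{w\in\G_h^d}e_{\lambda(w)}$.
\end{thmx}

For lollipops these are the partitions and classes of \cite{CP}; see Remark~\ref{rem:lollipop}. Our last result applies to all $h$. Put $d_h=\sum_i(h(i)-i)$.

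\begin{thmx}\label{thm:C}
Conjecture~\ref{conj:CHL} holds in every degree $d$ in which all irreducible constituents of $H^{2d}(\Hess(S,h))$ have at most two rows. In particular, if $h(i)\ge\min(i+m,n)$ for all $i$, then it holds for $d<2m$ and for $d>d_h-2m$.
\end{thmx}

We do not settle Conjecture~\ref{conj:CHL} for general $h$. For example, it remains open in the middle degrees for general $2$-connected graphs with three pairwise nonadjacent vertices.

The $e$-positivity of the graphs in Theorem~\ref{thm:A} is not new, and we do not use it. The abelian case is due to Harada and Precup \cite{HP}, and Tom \cite{Tom} gave a formula for almost $K$-chains whose factors reappear in \eqref{eq:gamma}. We use the idea of Abreu and Nigro \cite{AN} of splitting the cohomology over a projective space. Removing two sources at a time, as we do in Section~\ref{sec:abelian}, is a familiar combinatorial device \cite{HP,Hw}. What is new is the control of the individual modules $\C\Sn_n\sigma_w$. The proofs in \cite{CHL1,CHL2,CP} compute the action of simple reflections on $\sigma_w$. For extensions we instead integrate explicit classes over the Hessenberg Schubert varieties.

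Section~\ref{sec:prelim} collects background. Section~\ref{sec:rooted} introduces a stronger form of the conjecture that is suited to induction. Section~\ref{sec:abelian} proves Theorem~\ref{thm:C} and establishes the stronger form for abelian $h$. Section~\ref{sec:ext} computes the intersection numbers needed for an extension, and Section~\ref{sec:proof} proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Bruhat order}
The \emph{word} of $u\in\Sn_n$ is $u^{-1}(1)\cdots u^{-1}(n)$, and we identify $u$ with its word when convenient. Its \emph{letters} are the vertices of $G_h$, and the letter $i$ occupies the \emph{place} $u(i)$. Two letters are \emph{adjacent} if they are joined in $G_h$. A word is admissible exactly when no letter $i$ is directly followed by a letter greater than $h(i)$. Two words are \emph{equivalent} if they are related by exchanges of consecutive nonadjacent letters.

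In the Bruhat order, $u\le v$ means that for every $i$ the first $i$ letters of $v$, sorted, are termwise at least those of $u$ \cite{BB}. In particular $u\le v$ implies $u(n)\ge v(n)$. We write $\ell_h(u)$ for the number of \emph{$h$-inversions} of $u$, that is, of pairs $i<j\le h(i)$ with $u(i)>u(j)$.

\subsection{Hessenberg varieties and the dot action}
Let $S=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$ have distinct entries, and let
\[X=\Hess(S,h)=\{V_\bullet\mid SV_i\subset V_{h(i)}\text{ for all }i\}.\]
This is a smooth projective variety of dimension $d_h$, with an action of the diagonal torus $T$. We write $H=H^*(X;\C)$ and $H_T=H_T^*(X;\C)$. By GKM theory, $H_T$ is the ring of functions $f\colon\Sn_n\to\C[t_1,\dots,t_n]$ such that $t_{u(i)}-t_{u(j)}$ divides $f(u)-f(us_{i,j})$ for every edge $\{i,j\}$, and $H=H_T/(t_1,\dots,t_n)$. The dot action is $(g f)(u)=g(f(g^{-1}u))$. It fixes the classes $x_i=c_1(V_i/V_{i-1})$, given by $x_i(u)=t_{u(i)}$. By the localization formula it commutes with $\int_X$.

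Let $\Omega_u$ be the closure of the intersection of $X$ with the opposite Schubert cell of $u$. Its classes are $\sigma_u^T\in H_T^{2\ell_h(u)}$ and $\sigma_u\in H^{2\ell_h(u)}$.

\begin{proposition}[\cite{CHL1,CHL2}]\label{prop:CHL}\leavevmode
\begin{enumerate}
\item The $\sigma_u^T$ form a $\C[t]$-basis of $H_T$. The class $\sigma_u^T$ vanishes at every $v\not\ge u$, and $\sigma_u^T(u)=\prod(t_{u(j)}-t_{u(i)})$, the product over the $h$-inversions of $u$.
\item Each equivalence class of words contains exactly one admissible word, and this is its largest element. If the letters of $u$ in places $i,i+1$ are nonadjacent, then $s_i\sigma_u=\sigma_{s_iu}$.
\item The $\Sn_n$-symmetrizations of the $\sigma_w$, $w\in\G_h$, form a basis of $H^{\Sn_n}$.
\end{enumerate}
\end{proposition}

These facts are stated there for connected $G_h$. They extend to all $h$, since $H$ is induced from the tensor product over the components. By (1), the classes that vanish outside an upper set of the Bruhat order are spanned by the $\sigma^T_u$ with $u$ in that set.

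\subsection{Restriction to Young subgroups}
The graph induced by $G_h$ on a set $B$ of letters is again the graph of a Hessenberg function. We write $H(B)$ for the corresponding cohomology.

Cut the places into consecutive intervals, and let $\Sn'$ be the Young subgroup preserving them. A word $u$ is cut into subwords $u_1,u_2,\dots$ with sets of letters $\bB(u)=(B_1,B_2,\dots)$. These tuples index the cosets $\Sn'u$, and we order them by a linear extension of the Bruhat order on cosets. The following filtration is standard; compare \cite{GP}.

\begin{lemma}\label{lem:young}
The span of the $\sigma_u$ with $\bB(u)\ge\bB$ is stable under $\Sn'$ and under the $x_i$. Its quotient by the span of those with $\bB(u)>\bB$ is $\bigotimes_iH(B_i)$, and $\sigma_u$ maps to $\bigotimes_i\sigma_{u_i}$.
\end{lemma}

\begin{proof}
In $H_T$ these spans are defined by vanishing outside a union of cosets, which gives stability. Take a dominant cocharacter that is constant exactly on the intervals. Its fixed component indexed by $\bB$ is the product of the Hessenberg varieties of the $B_i$. The corresponding Bia{\l}ynicki-Birula stratum is an affine bundle over this product, and the cell of $u$ is the preimage of the product of the cells of the $u_i$. Hence $\sigma_u^T$ restricts on its coset to $\bigotimes\sigma^T_{u_i}$ times the Euler class of the normal bundle of the stratum. This Euler class is a product of differences $x_j-x_i$ depending only on $\bB$. It is $\Sn'$-invariant and is not a zero divisor.
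\end{proof}

By Theorem~\ref{thm:BC}, for $|B|=2$ or $3$ the module $H(B)$ contains the sign representation only when $B$ has no edge. In that case it is the regular representation, in degree $0$.

\subsection{Permutation modules}
Let $\Omega$ be a finite set, and let $\nu=(\nu_1,\dots,\nu_l)$ be a sequence of nonnegative integers with sum $|\nu|$. We write $M_\Omega(\nu)$ for the permutation module of $\Sn_\Omega$ whose basis is the set of tuples $\bD=(D_1,\dots,D_l)$ of disjoint subsets of $\Omega$ with $|D_i|=\nu_i$. We put $D=\bigcup D_i$ and $\nu!=\prod\nu_i!$.

Let $N=|\Omega|$. Then $M_\Omega(a)$ is the sum of the irreducible modules $S^{(N-s,s)}$ with $s\le\min(a,N-a)$. Let $\varepsilon_s$ be the idempotent that antisymmetrizes each of the first $s$ consecutive pairs of elements of $\Omega$ and symmetrizes the other $N-2s$ elements. By Pieri's rule, $\varepsilon_s$ has rank one on $S^{(N-s,s)}$ and kills every other irreducible module with at most two rows. We also need the rank of inclusion matrices.

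\begin{proposition}[\cite{Kan}]\label{prop:kantor}
If $Q\subset\Omega$ and $k\le\min(|Q|,|\Omega\setminus Q|)$, then the sum of all $k$-subsets of $Q$ generates $M_\Omega(k)$.
\end{proposition}

We say that a family of vectors $(v_i)$ in a module \emph{supports} a family of modules $(M_i)$ if there are submodules $P_i\cong M_i$, with $P_i$ inside the module generated by $v_i$, whose sum is direct.

\begin{lemma}\label{lem:triangular}
Divide the indices into linearly ordered classes. Suppose that for each class there is a module homomorphism which kills the $v_i$ of all earlier classes, and such that the images of the $v_i$ in the class support the corresponding $M_i$. Then $(v_i)$ supports $(M_i)$.
\end{lemma}

\begin{proof}
By semisimplicity, lift the given submodules isomorphically into the modules generated by the $v_i$. To a linear relation among the lifts, apply the homomorphism of the last class that occurs in it.
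\end{proof}

\section{Rooted decompositions}\label{sec:rooted}

We single out the last vertex. Put $x=x_n$ and $\G_{h,j}=\{w\in\G_h\mid w(n)=j\}$. Let $\PP$ be the projective space of hyperplanes $\ker\xi\subset\C^n$. Then $x$ is the pullback of the hyperplane class under the map $X\to\PP$ given by $V_\bullet\mapsto V_{n-1}$. This map sends $\Omega_u$ into the linear space of those $\xi$ that are supported on $[u(n)]$.

\begin{definition}
Let $|\nu|<n$. A \emph{test family} of type $\nu$ consists of classes $\eta_\bD\in H_T$ of a common degree, indexed by the basis of $M_{[n]}(\nu)$, such that $g\eta_\bD=\eta_{g\bD}$ for $g\in\Sn_n$, and $\eta_\bD(u)=0$ whenever $u(n)\in D$. For $w\in\G_{h,j}$ we put
\[\chi_w^\eta=\sum_\bD\Big(\int_{\Omega_w}\eta_\bD\,x^{j-1}\Big)\,\bD ,\]
where the integrals are taken in ordinary cohomology.
\end{definition}

If $s\in D\cap[j]$, then $\sigma_w^T\eta_\bD\prod_{i\in[j]\setminus\{s\}}(x-t_i)$ vanishes at every fixed point. Hence $\chi_w^\eta\in M_{[j+1,n]}(\nu)$. We may therefore regard $\chi_w^\eta$ as a vector in $M_\Omega(\nu)$ for any finite set $\Omega\supset[j+1,n]$.

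\begin{definition}\label{def:rooted}
We say that $h$ has a \emph{rooted decomposition} if there is a finitely supported function $\gamma$ on sequences $\nu$ with $|\nu|<n$, satisfying
\begin{equation}\label{eq:mass}
\sum_\nu\frac{\gamma(\nu)}{\nu!\,(n-1-|\nu|)!}=1,
\end{equation}
such that for every $S$ and every $j\in[n]$ the following exist.
\begin{enumerate}
\item A map $w\mapsto\nu(w)$ on $\G_{h,j}$ which takes each value $\nu$ with $|\nu|\le n-j$ exactly $\gamma(\nu)$ times, and takes no other value.
\item A finite list of test families $\eta$ such that, for every finite $\Omega\supset[j+1,n]$ with $|\Omega|\ge n$, the vectors $\chi_w=(\chi_w^\eta)_\eta$, $w\in\G_{h,j}$, support the $\Sn_\Omega$-modules $M_\Omega(\nu(w))$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:rooted}
If $h$ has a rooted decomposition, then Conjecture~\ref{conj:CHL} holds for $h$ in every degree.
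\end{proposition}

\begin{proof}
For each $j$ and $\eta$, the map $\sigma\mapsto\sum_\bD(\int_X\sigma\eta_\bD x^{j-1})\bD$ is an $\Sn_n$-homomorphism. It kills $\sigma_v$ if $v(n)<j$, and it sends $\sigma_w$ to $\chi^\eta_w$ if $w\in\G_{h,j}$. By Lemma~\ref{lem:triangular}, the $\sigma_w$ support the modules $M_{[n]}(\nu(w))$. Each $\nu$ occurs for $n-|\nu|$ values of $j$. So by \eqref{eq:mass} the total dimension of these modules is $n!=\dim H$.
\end{proof}

\section{Abelian Hessenberg functions}\label{sec:abelian}

\subsection{Modules with two rows}
Call a degree $d$ \emph{narrow} if all constituents of $H^{2d}$ have at most two rows. Apply Lemma~\ref{lem:young} with one interval of size three and all others of size one. For any three consecutive places, it shows that $d$ is narrow if and only if no word with $\ell_h=d$ has pairwise nonadjacent letters in those places. In particular, every degree is narrow if $h$ is abelian.

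An \emph{$s$-word} consists of $s$ decreasing pairs of nonadjacent letters followed by an admissible word. By Lemma~\ref{lem:young} and Proposition~\ref{prop:CHL}(3),
\begin{equation}\label{eq:swords}
\{\varepsilon_s\sigma_u\mid u\text{ is an $s$-word}\}\ \text{ is a basis of }\ \varepsilon_sH .
\end{equation}
For a word $w$ of narrow degree, let $k(w)$ be the largest $s$ such that $w$ is equivalent to an $s$-word. For each $s\le k(w)$, the word $w$ is equivalent to exactly one $s$-word $w^{(s)}$. Indeed, at most two letters can be brought to the front, so the first pair is determined, and then so are the following ones.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $d$ be narrow. For $w\in\G^d_h$ and $s\le k(w)$, the vector $\varepsilon_s\sigma_{w^{(s)}}$ generates a copy of $S^{(n-s,s)}$, which lies in $\C\Sn_n\sigma_w$ by Proposition~\ref{prop:CHL}(2). By \eqref{eq:swords}, $H^{2d}$ is the direct sum of these copies. Those belonging to one $w$ add up to $M^{(n-k(w),k(w))}$.

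Now let $h(i)\ge\min(i+m,n)$, and suppose that a word with $\ell_h=d$ begins with three pairwise nonadjacent letters. The two larger ones have at least $m$ smaller neighbors each, and the two smaller ones have at least $m$ larger neighbors each. All these neighbors occur later in the word. Hence $2m\le d\le d_h-2m$.
\end{proof}

\subsection{Splitting over the projective space}
For the rest of this section $h$ is abelian. For $D\subsetneq[n]$, let $\PP_D\subset\PP$ be defined by $\xi_s=0$ for $s\in D$, and put
\[R_D=H_T^*(\PP_D)=\C[t,x]\Big/\prod_{s\notin D}(x-t_s).\]
Let $H_{\le j}$ be the span of the $\sigma_u$ with $u(n)\le j$. The next lemma is a $T$-equivariant form of the splitting in \cite{AN}.

\begin{lemma}\label{lem:split}
There are graded vector spaces $C_0,\dots,C_{n-1}$ and an isomorphism of $\C[t,x]$-modules
$H_T\cong\bigoplus_{D\subsetneq[n]}C_{|D|}\otimes R_D$
under which $g\in\Sn_n$ acts by $1\otimes g\colon C_{|D|}\otimes R_D\to C_{|D|}\otimes R_{gD}$.
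\end{lemma}

\begin{proof}
The $T$-orbits in $\PP$ have connected stabilizers and smooth closures. So the equivariant decomposition theorem \cite{BL} for $X\to\PP$ shows that $H_T$ is a direct sum of shifts of the modules $R_D$. These graded modules are pairwise nonisomorphic, and their endomorphisms of degree zero are scalars.

In $\Hom_{\C[t,x]}(H_T,R_D)$, the homogeneous maps that are not split surjections span a subspace stable under the stabilizer of $D$. Choose stable graded complements $C_D^*$, compatibly with translation by $\Sn_n$. By Krull--Schmidt, the resulting equivariant map $H_T\to\bigoplus_DC_D\otimes R_D$ is an isomorphism.

It remains to show that $\Sn_D\times\Sn_{[n]\setminus D}$ acts trivially on $C_D$. The module induced from $S^\mu\otimes S^\nu$ contains $S^{\mu\cup\nu}$. Since all degrees are narrow, this settles the case $D\ne\emptyset$.

For $D=\emptyset$ we have $C_\emptyset\cong x^{n-1}H$. This lies in $H_{\le1}$, because $\prod_{s>1}(x-t_s)$ vanishes at every $u$ with $u(n)>1$. By Lemma~\ref{lem:young}, the $(-1)$-eigenspace of $s_1$ on $H$ is spanned by differences $\sigma_u-\sigma_{s_1u}$. One of the words $u,s_1u$ does not begin with $n$, so this eigenspace meets $H_{\le 1}$ in zero. Hence $s_1$, and therefore $\Sn_n$, acts trivially on $C_\emptyset$.
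\end{proof}

The $\sigma_u^T$ with $u(n)\le j$ span the kernel of $\prod_{s\le j}(x-t_s)$ on $H_T$. Computing this kernel in each $R_D$ gives
\begin{equation}\label{eq:Hj}
H_{\le j}=\bigoplus_DC_{|D|}\otimes\ker\big(x^{|[j]\setminus D|}\colon H^*(\PP_D)\to H^*(\PP_D)\big).
\end{equation}
In particular $H_{\le j}$ generates $\ker x^j$ as an $\Sn_n$-module.

Fix $j$. Put $N=n-j$, and write $\bs_u=x^{j-1}\sigma_u$. By \eqref{eq:Hj},
\begin{equation}\label{eq:Y}
Y:=x^{j-1}H_{\le j}=\bigoplus_{a\le N}C_a\otimes M_{[j+1,n]}(a).
\end{equation}
From now on $\varepsilon_s$ acts on the places $[j+1,n]$. Thus $\varepsilon_sY\cong\bigoplus_{s\le a\le N-s}C_a$.

The \emph{head} of a word consists of its first $j$ letters, and the \emph{tail} consists of the others. A word lies in $\G_{h,j}$ exactly when its head and its tail are admissible and its head ends with $n$. Let $\R_s$ be the set of $w\in\G_{h,j}$ whose tail has $k\ge s$. For $w\in\R_s$, let $w^{[s]}$ be obtained by replacing the tail with the equivalent $s$-word.

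\begin{lemma}\label{lem:two}
Let $2s\le N$.
\begin{enumerate}
\item The vectors $\varepsilon_s\bs_{w^{[s]}}$ with $w\in\R_s$ form a basis of $\varepsilon_sY$.
\item The components in $C_{N-s}$ of those with $w\notin\R_{s+1}$ span $C_{N-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma~\ref{lem:young} filters $H_{\le j}$ by the set $J\ni n$ of letters in the head, with quotients $H(J)\otimes H(J^c)$. Let $Y_{\ge J}\supset Y_{>J}$ be the images in $Y$ of the steps of this filtration.

Apply \eqref{eq:Hj} to the abelian graph on $J$. The kernel of $x^{j-1}$ on $H(J)$ is generated by the words that do not end with $n$, and the quotient by this kernel is a trivial module. By Proposition~\ref{prop:CHL}(2) and (3), the admissible words ending with $n$ give a basis of the quotient. Since $x^{j-1}$ kills $\C\Sn_jH_{\le j-1}$, it follows that $Y_{\ge J}/Y_{>J}$ is a sum of copies of $H(J^c)$, one for each admissible head on $J$ ending with $n$. Now use \eqref{eq:swords} for $H(J^c)$.

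(2) Call a letter $i<n$ \emph{high} if it is adjacent to $n$. The high letters form a clique, and so do the other letters below $n$. Thus in a nonadjacent pair of letters of a tail, the larger letter is high and the smaller one is not. Let $Y^0\subset Y$ be the sum of the components with $j+1\notin D$. We first claim the following.
\begin{equation}\label{eq:claim}
\text{If $v(n)=j$, the head of $v$ is on $J$, and $v^{-1}(j+1)$ is high, then }\bs_v\in Y^0+Y_{>J}.
\end{equation}

Put $v'=s_jv$. The class $(x-t_{j+1})\sigma^T_{v'}$ is supported on words $u\ge v'$ with $u(n)\le j$. If $u(n)=j$, then $u\ge v$ by the lifting property \cite{BB}. The class is nonzero at $v$, because $\sigma^T_{v'}(v)\equiv\sigma^T_{v'}(v')\not\equiv0$ modulo $t_j-t_{j+1}$. As $\ell_h(v)=\ell_h(v')+1$, we conclude that $x^j\sigma_{v'}$ is a nonzero multiple of $\bs_v$ plus a combination of the $\bs_u$ with $u>v$ and $u(n)=j$. Each such $u$ either has its head on a later set than $J$, or satisfies the hypothesis of \eqref{eq:claim}. Moreover $x^j\sigma_{v'}\in Y^0$, by \eqref{eq:Hj} for $H_{\le j+1}$. So \eqref{eq:claim} follows by descending induction on $v$.

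Now let $w\in\R_{s+1}$ have its head on $J$, and let $u=w^{[s+1]}$. Then $\varepsilon_s\bs_{w^{[s]}}=\varepsilon_s\bs_u$ by Proposition~\ref{prop:CHL}(2). Let $\mathcal U\subset H(J^c)$ be the span of the classes of the tails having at least $s+1$ high letters among their first $2s+1$. These tails form an upper set that contains the tail of $u$, and $\mathcal U$ is stable under permutations of these $2s+1$ places.

Let $\beta$ antisymmetrize the first $s$ pairs of places of the tail. Let $\beta'=g\beta g^{-1}$, where $g$ is the cycle $(j+1,\dots,j+2s+1)$. So $\beta'$ antisymmetrizes the $s$ pairs that follow the place $j+1$. By Lemma~\ref{lem:young}, $\beta'\mathcal U$ is spanned by the images of those tails in which these $s$ pairs of places hold nonadjacent letters. The pairs then contain only $s$ high letters, so such a tail begins with a high letter. Hence \eqref{eq:claim} gives $\beta'g\bs_u\in\beta'Y^0+Y_{>J}$, that is,
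\[\beta\bs_u\in\beta g^{-1}Y^0+Y_{>J}.\]

The sets $D$ that occur in $g^{-1}Y^0$ omit $j+2s+1$. If such a set has $N-s$ elements, then it contains one of the first $s$ pairs, so $\beta$ kills it. Since $\varepsilon_s=\varepsilon_s\beta$, the component of $\varepsilon_s\bs_u$ in $C_{N-s}$ lies in the image of $\varepsilon_sY_{>J}$. Descending induction on $J$, together with the proof of (1), gives (2).
\end{proof}

\begin{proposition}\label{prop:abelian}
Every abelian Hessenberg function has a rooted decomposition.
\end{proposition}

\begin{proof}
We use sequences $\nu=(a)$ of length one, with $\gamma(a)=\dim C_a$. This does not depend on $S$, because $H_T$ does not. Lemma~\ref{lem:split} gives $n!=\sum_a\gamma(a)\binom na(n-a)$, which is \eqref{eq:mass}.

A homogeneous linear form on $C_a$ gives maps $H_T\to R_D$ for $|D|=a$. Compose them with $\int_{\PP_D}$. By equivariant Poincar\'e duality, the results have the form $f\mapsto\int_Xf\eta_D$. The class $\eta_D$ is killed by $\prod_{s\notin D}(x-t_s)$, so the $\eta_D$ form a test family. We take these families for homogeneous bases of all the spaces $C_a^*$. Then $\chi_w$ is identified with $\bs_w$ by \eqref{eq:Y}.

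For $2s<N$, use Lemma~\ref{lem:two}(2) to choose $\mathcal A_s\subset\R_s\setminus\R_{s+1}$ giving a basis of $C_{N-s}$. Put $\nu(w)=N-s$ for $w\in\mathcal A_s$. For every other $w\in\G_{h,j}$, put $\nu(w)=s$ if $w\in\R_s\setminus\R_{s+1}$. By Lemma~\ref{lem:two}(1), each value $a\le N$ is taken $\gamma(a)$ times.

Let $W=\bigoplus_{a\le N}C_a\otimes M_\Omega(a)$, and fix $m\le|\Omega|/2$. Let $\varepsilon^\Omega_m$ be the idempotent for $\Omega$, so that $\varepsilon^\Omega_mW\cong\bigoplus_{m\le a\le|\Omega|-m}C_a$. It suffices to find linearly independent vectors in $\varepsilon^\Omega_mW$, one in $\C\Sn_\Omega\bs_w$ for each $w$ with $m\le\nu(w)\le|\Omega|-m$. These $w$ are the elements of $\R_m$, and the elements of the sets $\mathcal A_s$ with $s<m\le N-s\le|\Omega|-m$. In the first case put $s=m$.

View subsets of $\Omega$ as squarefree monomials. The line $\varepsilon_sM_{[j+1,n]}(a)$ is spanned by the product of the differences of the $s$ pairs with the elementary symmetric polynomial of degree $a-s$ in the other $N-2s$ places. Form $m-s$ further pairs, each consisting of one of these other places and one element of $\Omega\setminus[j+1,n]$. The inequalities above allow this. Antisymmetrize all $m$ pairs, symmetrize the rest of $\Omega$, and move the pairs to their standard position.

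This operation maps $\varepsilon_sY$ to $\varepsilon_m^\Omega W$, and acts on each $C_a$ by a scalar. If $s=m$, the scalar is nonzero for all $m\le a\le N-m$. If $s<m$, it is nonzero for $a=N-s$, since the elementary symmetric polynomial is then the product of all its variables. Apply the operation to $\varepsilon_s\bs_{w^{[s]}}$. The vectors from $\R_m$ form a basis of $\bigoplus_{m\le a\le N-m}C_a$. The vectors from $\mathcal A_s$ lie in $\bigoplus_{a\le N-s}C_a$ and project to a basis of $C_{N-s}$. Hence all of them together are independent.
\end{proof}

\section{Extensions and intersection numbers}\label{sec:ext}

In this section $h$ is an extension of a Hessenberg function $h'$ on $[b]$ that has a rooted decomposition. We put $c=n-b$ and fix $j\in[n]$.

\subsection{Admissible permutations}
In an admissible word, no letter below $b$ is directly followed by a letter above $b$. So the admissible words are exactly the words
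\[w=R_1\,L_1\,b\,R_2\,L_2 ,\]
where $w'=L_1\,b\,L_2$ is admissible for $h'$, the word $R_1R_2$ is an arrangement of $[b+1,n]$, and $R_2$ does not begin with $n$ if $\epsilon=1$. Put
\[p=|L_1|,\qquad \rho=|R_1|,\qquad r=|R_2|=c-\rho .\]
Let $A$ be the set of places of $L_2$. It consists of the last $b-1-p$ places. The \emph{pattern} of $w$ is the order in which the letters $b+1,\dots,n-1$ occur.

We divide $\G_{h,j}$ into three types and define $\tau$, $E$, $I$ and $k$ by the following table. Here $\nu'$ denotes a sequence with $|\nu'|<b$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{condition}&\tau&E&I&k\\\hline
\text{Ia}&j\le\rho\le p+\epsilon&0&[\rho+1,n-|A|]&A\cup E&|I|-|\nu'|\\
\text{Ib}&j\le\rho,\ \ \rho>p+\epsilon&0&[\rho+1,n-|A|]&A\cup E&p\\
\text{II}&j>\rho&j-\rho-p-1-\epsilon&[j+1,n-|A|]&E&\min(p,|E|)
\end{array}
\]
Type I means Ia or Ib; in that case $|E|=p+r+1$. In type II we have $\tau\ge1$. In all types $A\cup E\subset[j+1,n]$.

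Put $\delta=\tau+|E|-1$. The \emph{key} of $w$ is $(\delta,\tau,-p)$, and we order keys lexicographically. The key determines the type, $p$, $\rho$, and the set $w([b])$.

\subsection{A toric variety}
Let $\mathcal S$ be the variety of pairs $V_{b-1}\subset V_b$ with $SV_{b-1}\subset V_b$. Let $\mathcal B\subset\mathcal S\times\PP$ be the image of the map $\pi(V_\bullet)=(V_{b-1},V_b,V_{n-1})$ on $X$.

For a $b$-subset $P\subset[n]$, let $X^P$ be the open set on which $V_b$ is the graph of a linear map $\psi\colon\C^P\to\C^{P^c}$. A flag with this property is determined by $\psi$, by the flag $V'$ obtained by projecting $V_1,\dots,V_b$ to $\C^P$, and by the flag $V''$ obtained by intersecting $V_{b+1},\dots,V_n$ with $\C^{P^c}$. Let $\xi'$ and $\xi''$ be equations of the hyperplanes of $V'$ and $V''$. The condition $SV_{b-1}\subset V_b$ says that $S\psi-\psi S$ kills $\ker\xi'$. So $X^P$ is defined by
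\begin{equation}\label{eq:chart}
V'\in\Hess(S|_{\C^P},h'),\qquad \psi_{sa}=\frac{\zeta_s\xi'_a}{\alpha_s-\alpha_a}\ \text{ for some }\zeta\in\C^{P^c},\qquad \epsilon\,\xi''(\zeta)=0 .
\end{equation}
Thus $(\xi',\zeta)$, up to the scaling $(z\xi',z^{-1}\zeta)$, are coordinates on a chart of $\mathcal S$. Together with $\xi''$ they give a chart of $\mathcal B$. In particular $\mathcal B$ is smooth. It is a GKM variety, whose invariant curves exchange the places of two adjacent letters, one of which is $b$ or $n$.

Put $\Pi_s=\prod_{a\in P\setminus\{s\}}(\alpha_s-\alpha_a)$, and define $f\in(\PP^1)^n$ by
\[f_s=\zeta_s/\Pi_s\quad(s\notin P),\qquad f_a=1/(\Pi_a\xi_a')\quad(a\in P).\]
If $f\in(\C^*)^n$, Lagrange interpolation shows that $V_i=\{q(S)f\mid\deg q<i\}$ for $i=b-1,b$. This description does not depend on $P$. So the charts glue to an isomorphism $\mathcal S\cong U/\C^*$, where
\[U=\{f\in(\PP^1)^n\mid \#\{s\mid f_s=\infty\}<b\le\#\{s\mid f_s\ne0\}\}\]
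and $\C^*$ acts freely by scaling.

Let $y_s$ and $z_s$ be the classes of the divisors $f_s=\infty$ and $f_s=0$; similar classes appear in \cite{AHM}. At a fixed point $u$, the value of $y_s$ is $x_b-t_s$ if $u^{-1}(s)<b$, and the value of $z_s$ is $t_s-x_b$ if $u^{-1}(s)>b$. All other values are zero. Hence
\[z_s=y_s+t_s-x_b,\qquad \prod_s(1+z_s+x_b)=(1+x_b)^b\prod_{i>b}(1+x_i).\]
Write $e_i$ for the elementary symmetric polynomial $e_i(x_{b+1},\dots,x_n)$. In ordinary cohomology we obtain $z_s=y_s-x_b$ and $\sum_ie_i=(1+x_b)^{-b}\prod_s(1+y_s)$.

For a homogeneous polynomial $\theta$ in $x_b,y_1,\dots,y_n$ and a set $B\subset[n]$, let $\theta[B]$ be its value at $x_b=1$, $y_s=1$ for $s\in B$, and $y_s=0$ for $s\notin B$. For example,
\[e_i[B]=\binom{|B|-b}{i},\]
which vanishes for $b\le|B|<b+i$. The next lemma is a rank one residue formula, for which we give a direct proof.

\begin{lemma}\label{lem:residue}
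Let $[n]=A\sqcup E\sqcup O$. Let $W\subset\C^O$ be a linear subspace whose nonzero vectors all have at least $b-|A|$ nonzero coordinates. Suppose that $\delta=\dim W+|E|-1\ge0$. Then
\[\Psi(A,E,W)=\{f\in U\mid f|_A=\infty,\ f|_O\in W\}/\C^*\]
is a smooth closed subvariety of $\mathcal S$, of dimension $\delta$ if it is not empty. For $\theta$ of degree $\delta$,
\[\int_{\Psi(A,E,W)}\theta=(-1)^\delta\sum_{B\subset E,\ |A|+|B|<b}(-1)^{|B|}\,\theta[A\cup B].\]
\end{lemma}

\begin{proof}
A point of the closure of $W$ in $(\PP^1)^O$ that is not in $W$ has at least $b-|A|$ infinite coordinates, so it gives no point of $U$. Thus $\Psi=\Psi(A,E,W)$ is closed, and it is smooth because the action is free.

On $\Psi$ we have $y_s=0$ for $s\in O$ and $y_s=x_b$ for $s\in A$, and the right side respects these substitutions. If $|A|\ge b$, both sides vanish, so assume $|A|<b$. If $E=\emptyset$, then $\Psi=\PP(W)$ with hyperplane class $-x_b$, and the formula holds. If $W=0$ and $|E|=1$, then $\Psi$ is a point for $|A|=b-1$ and is empty otherwise, and the formula holds again.

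In the remaining cases $\delta>0$ and $E\ne\emptyset$. Since $x_b=y_s-z_s$, we may assume that $\theta$ is a multiple of $y_s$ or of $z_s$ for some $s\in E$. These divisors cut $\Psi$ transversally in $\Psi(A\cup\{s\},E\setminus\{s\},W)$ and $\Psi(A,E\setminus\{s\},W)$. By induction on $|E|$, they give the terms with $s\in B$ and the terms with $s\notin B$, respectively.
\end{proof}

\subsection{Images of Hessenberg Schubert varieties}
Let $v\in\G_{h,j}$, with the data of the table. Put $P=v([b])$ and $Z_v=\pi(\Omega_v)$. We take $\Omega_{v'}$ inside $\Hess(S|_{\C^P},h')$. Since $v'(b)=p+1$ and $\chi_{v'}\ne0$, the variety $\Omega_{v'}$ maps onto the space $\PP^p$ of those $\xi'$ that are supported on the first $p+1$ elements of $P$.

\begin{lemma}\label{lem:image}\leavevmode
\begin{enumerate}
\item $Z_v$ maps onto the space $\PP^{j-1}$ of those $\xi$ that are supported on $[j]$. Its general fiber is a variety $\Psi_v=\Psi(A,E,W)$ with $\dim W=\tau$. In type I, $Z_v=\Psi_v\times\PP^{j-1}$.
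\item The general fiber of $\Omega_v\to Z_v$ lies in $X^P$ and is a product. One factor is a general fiber of $\Omega_{v'}\to\PP^p$. The other is the Schubert variety of the pattern of $v$ in the flag variety of $\ker\xi''$.
\end{enumerate}
\end{lemma}

\begin{proof}
The opposite Schubert cell of $v$ is defined by three conditions: $V'$ and $V''$ lie in the opposite Schubert cells of the two subwords of $v$, and $\psi_{sa}=0$ for $s<a$. On this cell, $\xi'$ has its last nonzero coordinate at $v(b)$. So in \eqref{eq:chart} the third condition says that $\zeta$ is supported on the places of $R_2$.

As $V''$ runs over its cell, $\xi''$ runs over all covectors whose last nonzero coordinate is at $j$, and the fibers are the Schubert cells of the pattern. The map $\pi$ records $(\xi',\zeta,\xi'')$, and the last equation of \eqref{eq:chart} involves only these. This proves (2).

It also shows that $Z_v$ is the closure of the following set of pairs $(f,\xi)$. The point $f$ is zero on $[\rho]$, infinite on $A$, and finite and nonzero on $F=[\rho+1,n-|A|]$. The covector $\xi$ is supported on $[j]$ and kills $V_b$, and also kills $SV_b$ if $\epsilon=1$. For such $f$, formula \eqref{eq:chart} gives
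\[V_b=\C^A\oplus\big\{(q(\alpha_s)\,\omega_sf_s)_{s\in F}\mid\deg q\le p\big\},\qquad\omega_s=\prod_{a\in A}(\alpha_s-\alpha_a).\]
In type I the condition that $\xi$ kills these spaces is empty, which gives (1). In type II it reads
\[\sum_{s=\rho+1}^j\xi_s\,\omega_s\,\alpha_s^i\,f_s=0\qquad(0\le i\le p+\epsilon).\]
For general $\xi$ these Vandermonde equations define a subspace $W\subset\C^{[\rho+1,j]}$ of dimension $\tau$. It lies in no coordinate hyperplane, and its nonzero vectors have more than $p+1=b-|A|$ nonzero coordinates. So the general fiber is $\Psi(A,E,W)$.
\end{proof}

\subsection{Test families for the extension}
A test family $\eta'$ for $h'$ is determined by the polynomials $F_\bL=\eta'_\bL(\mathrm{id})$, through
\[\eta'_\bD(u)=F_{u^{-1}\bD}(t_{u(1)},\dots,t_{u(b)}).\]
The defining conditions say that $F_\bL\equiv F_{s_{i,i'}\bL}$ modulo $t_i-t_{i'}$ for each edge $\{i,i'\}$, and that $F_\bL=0$ if $b\in L$. Set $F_\bL=0$ whenever $L\not\subset[b-1]$. The congruences then hold for all edges of $G_h$. Hence the same formula defines a test family $\widetilde\eta$ for $h$.

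Scaling $\psi$ to zero retracts $X^P$ equivariantly onto the product of $\Hess(S|_{\C^P},h')$ with a flag variety. So equivariant classes on $X^P$ are determined by their values at fixed points. It follows that $\widetilde\eta_\bD|_{X^P}$ is the pullback of $\eta'_\bD$ under $V_\bullet\mapsto V'$ if $D\subset P$, and is zero otherwise. Here $P$ is identified with $[b]$ in increasing order.

Let $w\in\G_{h,j}$, and let $\eta'$ have type $\nu'$. Choose a homogeneous polynomial $\mathfrak s_w$ in $x_{b+1},\dots,x_{n-1}$ that integrates to $1$ over the Schubert variety of the pattern of $w$, and to $0$ over the other Schubert varieties of the flag variety of $\C^{c-1}$. For a tuple $(\bD',K)$ of type $(\nu',k)$, put $D=D'\cup K$ and
\[\eta_{(\bD',K)}=\widetilde\eta_{\bD'}\cdot\mathfrak s_w\cdot\theta .\]
In types Ib and II we take, respectively,
\[\theta=e_r\prod_{s\in K}y_s\qquad\text{and}\qquad\theta=x_b^{\tau-1}\,e_{|E|-k}\prod_{s\in K}y_s .\]
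In type Ia we put $\theta(u)=0$ unless $u([b])\subset D$ and $u(n)\notin D$, and in that case
\[\theta(u)=\Big((x_n-x_b)^{p-\rho}\prod_{i>b,\ u(i)\notin D}(x_i-x_b)\prod_{i>b,\ u(i)\in D}(x_i-x_n)\Big)(u).\]
The last expression is a polynomial, because $p-\rho\ge-\epsilon$ and the first product contains $x_n-x_b$. It satisfies the GKM conditions of $\mathcal B$. Indeed, an invariant curve leaves its support only by exchanging $b$ with an adjacent letter placed outside $D$, or $n$ with an adjacent letter placed in $D$, and the corresponding difference is then a factor. Along curves inside the support the two values are congruent.

In all three types, $\theta$ is the pullback of a class of degree $\delta$ on $\mathcal B$, and it vanishes at $u$ when $u(n)\in K$. So $\eta$ is a test family for $h$ of type $(\nu',k)$.

For $v$ with the same key as $w$, we regard $\chi^{\eta'}_{v'}$ as an element of $M_A(\nu')$ by adding $c$ to all places. Define
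\[\Theta\colon M_A(\nu')\to M_{[j+1,n]}(\nu',k),\qquad\Theta(\bD')=\sum_{K\subset I\setminus D',\ |K|=k}(\bD',K).\]

\begin{proposition}\label{prop:pairing}
Let $v,w\in\G_{h,j}$, and let $\eta$ be constructed from $\eta'$ and $w$ as above. If the key of $v$ is smaller than that of $w$, or if the keys agree and the patterns differ, then $\chi_v^\eta=0$. If the keys and the patterns agree, then $\chi_v^\eta=\pm\Theta(\chi^{\eta'}_{v'})$, with a sign depending only on the key.
\end{proposition}

\begin{proof}
Data without a subscript belong to $w$. By Lemma~\ref{lem:image}, $\dim Z_v=\delta_v+j-1$. If $\delta_v<\delta$, then $\theta x^{j-1}$ vanishes on $Z_v$, so $\chi_v^\eta=0$. Suppose that $\delta_v=\delta$. The projection formula gives
\[\int_{\Omega_v}\eta_{(\bD',K)}\,x^{j-1}=\int_{\Psi_v}\theta\ \cdot\int_{\Phi}\widetilde\eta_{\bD'}\,\mathfrak s_w ,\]
where $\Phi$ is a general fiber of $\Omega_v\to Z_v$. By Lemma~\ref{lem:image}(2), the second factor is zero if the patterns differ, and is the coefficient of $\bD'$ in $\chi^{\eta'}_{v'}$ otherwise.

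It remains to compute $\int_{\Psi_v}\theta$. We show that it is zero if the key of $v$ is smaller. If the keys agree and $D'\subset A$, we show that it is $\pm1$ for $K\subset I$ and zero otherwise. We use the fact that the alternating sum over all $B\subset E_v$ kills every polynomial of degree less than $|E_v|$ in the indicator variables of $B$.

\emph{Type Ib.} Here $v$ has type I and $p_v\ge p$. Since $\delta<|E_v|$, the full alternating sum of $\theta[A_v\cup B]$ is zero. So by Lemma~\ref{lem:residue} the integral is, up to sign, the sum of the terms with $|A_v\cup B|\ge b$. We have $|A_v\cup E_v|=b+r-(p_v-p)$, and the factor $e_r$ kills the terms with $b\le|A_v\cup B|<b+r$. If $p_v>p$, nothing remains. If $p_v=p$, only $B=E$ remains, and it contributes $\pm1$ exactly when $K\subset A\cup E$.

\emph{Type II.} We have $|A_v\cup E_v|\le n-j=b-1-p+|E|<b+|E|-k$. So the factor $e_{|E|-k}$ kills all terms with $|A_v\cup B|\ge b$, and Lemma~\ref{lem:residue} gives the full alternating sum. The function $\theta[A_v\cup B]$ has degree at most $|E|$. If $\tau_v<\tau$, then $|E_v|>|E|$ and the sum is zero. If $\tau_v=\tau$, then the keys agree, and the sum is, up to sign, the coefficient of the product of all the indicator variables of $E$. This coefficient is $1$ if $K\subset E$ and $0$ otherwise.

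\emph{Type Ia.} Here $v$ has type I and $\rho_v\ge\rho$, with equality only if the keys agree. As $Z_v$ is a product, we may integrate over the $T$-stable fiber $\Psi_v\times\{\xi\}$ with $\xi$ supported on $\{1\}$. At its fixed points, $n$ is in place $1$ and all places in $[\rho_v]$ hold letters above $b$. Its tangent weights involve only the $t_a$ with $a\in E_v$.

Suppose that $D$ contains some $s\le\rho_v$. Then every value of $\theta$ is zero or a multiple of $t_s-t_1$. The integral is a constant, so setting $t_s=t_1$ in the localization formula shows that it is zero. Otherwise, since $|D|=n-\rho$, we have $\rho_v=\rho$ and $D=I$. Then $\theta$ restricts to $(-x_b)^pe_r$ in ordinary cohomology, and its integral is $\pm1$ as in type Ib. For $D'\subset A$, the conditions $D=I$ and $K\subset I$ are equivalent.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proof}

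We keep the notation of Section~\ref{sec:ext}.

\begin{lemma}\label{lem:transfer}
Fix a key, and a set $\Omega\supset[j+1,n]$ with $|\Omega|\ge n$. Let $(\chi'_i)$ be vectors in a direct sum of modules $M_A(\nu')$. Suppose that they support the modules $M_{\Omega'}(\nu'_i)$ for every $\Omega'\supset A$ with $|\Omega'|\ge b$. Then the vectors $\Theta(\chi_i')$ support the modules $M_\Omega(\nu'_i,k_i)$, where $k_i$ is the value of $k$ for $\nu_i'$.
\end{lemma}

\begin{proof}
In type Ia, $M_\Omega(\nu',k)$ is induced from the span of the tuples with union $I$. This span is $M_I(\nu')$, and $\Theta$ is the inclusion of $M_A(\nu')$ in it. Since $|I|\ge b$, we apply the hypothesis with $\Omega'=I$ and induce.

In the other types put $O=\Omega\setminus(A\cup E)$. Then $k\le|E|$, $k\le p<|O|$ and $k<c$.

In type II, $\Theta(\chi_i')=\chi_i'\otimes\sum_{K\subset E}K$. By Proposition~\ref{prop:kantor}, some element of $\C\Sn_{E\cup O}$ sends this to $\chi_i'\otimes K_0$ for a single $k$-set $K_0\subset E\cup O$. The module $M_\Omega(\nu',k)$ is induced from $M_{\Omega\setminus K_0}(\nu')\otimes K_0$. We apply the hypothesis with $\Omega'=\Omega\setminus K_0$ and induce.

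In type Ib we may discard the summands with $|\nu'|>|A|$, which are zero. Define an endomorphism $\Lambda$ of $M_\Omega(\nu',p)$ by
\[\Lambda(\bD',K)=\sum_{L\subset K}(-1)^{|L|}\binom{|I|-|\nu'|-|L|}{p-|L|}^{-1}\sum_{K'\supset L}(\bD',K'),\]
where $K'$ runs over the $p$-subsets of $\Omega\setminus D'$. The binomial coefficient counts the $p$-subsets of $I\setminus D'$ containing a given $L\subset I\setminus D'$. So inclusion-exclusion gives $\Lambda\Theta(\chi'_i)=\chi_i'\otimes\sum_{K\subset O}K$. These vectors support the required modules by the argument for type II. Hence so do the $\Theta(\chi_i')$, by Lemma~\ref{lem:triangular}.
\end{proof}

\begin{proposition}\label{prop:extension}
If $h'$ has a rooted decomposition, then so does every extension $h$ of $h'$.
\end{proposition}

\begin{proof}
Divide $\G_{h,j}$ into classes according to key and pattern, and order the classes by their keys, breaking ties arbitrarily. In each class, $w\mapsto w'$ is a bijection onto $\G_{h',p+1}$. Take the rooted decomposition of $h'$ for the operator $S|_{\C^P}$ and the place $p+1$. Put $\nu(w)=(\nu(w'),k)$, and construct a test family for $h$ from each of the test families for $h'$. Condition (2) of Definition~\ref{def:rooted} follows from Proposition~\ref{prop:pairing} and Lemmas~\ref{lem:transfer} and~\ref{lem:triangular}.

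It remains to count. Let $\gamma'$ be the function for $h'$. Fix $\nu'$, and put
\[m'=b-|\nu'|,\qquad M=m'+c,\qquad\mu=\min(c,m').\]
For each $p<m'$ there are $\gamma'(\nu')$ choices of $w'$ with $\nu(w')=\nu'$, and there are none for larger $p$. There are $(c-1)!$ patterns. We count the pairs $(p,\rho)$ that give a specified $k$. Put $m=M-k=n-|\nu'|-k$.

In type Ia we have $\rho=m$ and $m-\epsilon\le p<m'$. This gives $m'-m+\epsilon$ pairs if $j\le m\le\mu$, and none otherwise.

In type II we have $|E|=p+c+1-j$, and $\rho$ takes $\max(c-\epsilon-|E|,0)$ values. Suppose first that $j\le c+1$. Then $k=p$ in both types Ib and II, and together they give
\[\max\big(c+1-\max(j,k+1+\epsilon),0\big)+\max(j-k-1-\epsilon,0)=\max(c-\epsilon-k,0)\]
pairs for $k<m'$. For such $k$, the inequality $j\le m$ is automatic. Suppose next that $j>c+1$. Then type Ib does not occur, $k=|E|$, and the condition $p<m'$ is equivalent to $j\le m$. Again there are $\max(c-\epsilon-k,0)$ pairs.

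So condition (1) holds with
\begin{equation}\label{eq:gamma}
\gamma(\nu',k)=\begin{cases}(c-1)!\,|c-\epsilon-k|\,\gamma'(\nu')&\text{if }0\le k<\mu\text{ or }M-\mu\le k<M,\\0&\text{otherwise.}\end{cases}
\end{equation}
Replacing $k$ by $M-1-k$ in the second range and telescoping, we find
\[\sum_k|c-\epsilon-k|\binom{M-1}k=\sum_{k<\mu}(M-1-2k)\binom{M-1}k=\mu\binom{M-1}\mu=\frac{(M-1)!}{(c-1)!\,(m'-1)!},\]
where the first sum runs over both ranges. Hence
\[\sum_k\frac{\gamma(\nu',k)}{k!\,(M-1-k)!}=\frac{\gamma'(\nu')}{(m'-1)!},\]
and \eqref{eq:mass} for $h$ follows from \eqref{eq:mass} for $h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Propositions~\ref{prop:abelian}, \ref{prop:extension} and~\ref{prop:rooted}.
\end{proof}

Now let $G_h$ be an almost $K$-chain. It is built by extensions on the intervals $[b_{l-1},b_l]$, with parameters $\epsilon_l$, where $1=b_0<b_1<\dots<b_\ell=n$.

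\begin{definition}\label{def:explicit}
For $w\in\G_h$ put
\begin{gather*}
a_l=\#\{i<b_l\mid w(i)>w(b_l)\},\qquad p_l=b_{l-1}-1-a_{l-1},\\
\rho_l=\#\{i\mid b_{l-1}<i\le b_l,\ w(i)<w(b_{l-1})\}.
\end{gather*}
For $l=1,\dots,\ell$, define an interval $I_l$ and an integer $\nu_l$ as follows.
\begin{enumerate}
\item If $w(b_l)<w(b_{l-1})$, put $I_l=[n-b_l+\rho_l+1,n]$. Put $\nu_l=|I_l|-\nu_1-\dots-\nu_{l-1}$ if $\rho_l\le p_l+\epsilon_l$, and $\nu_l=p_l$ otherwise.
\item If $w(b_l)>w(b_{l-1})$, put $I_l=[n-a_l+1,n-a_{l-1}]$ and $\nu_l=\min(p_l,|I_l|)$.
\end{enumerate}
Let $\lambda(w)$ be the partition whose parts are the nonzero numbers among $\nu_1,\dots,\nu_\ell,n-|\nu|$. Choose disjoint sets $D_l\subset[n]$ with $|D_l|=\nu_l$, and put
\[\widehat\sigma_w=\sum_{g\in\Sn_n:\ D_l\subset g(I_l)\text{ for all }l}g\,\sigma_w .\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For one vertex, take the constant class $1$ as a test family of empty type. Then apply the construction of Section~\ref{sec:ext} once for each $l$. This gives one test family for each $w\in\G_h$, of the type $\nu=(\nu_1,\dots,\nu_\ell)$ of Definition~\ref{def:explicit}. As in the proof of Proposition~\ref{prop:rooted}, it defines a homomorphism $\varphi_w\colon H\to M_{[n]}(\nu)$.

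Order $\G_h$ by $w(n)$, then by key, then by pattern, and then recursively by $w'$. By Proposition~\ref{prop:pairing} and induction, $\varphi_w$ kills $\sigma_v$ for every earlier $v$. Moreover $\varphi_w(\sigma_w)=\pm\chi$, where $\chi$ is the sum of the tuples whose $l$th set lies in $I_l$ for every $l$. By Lemma~\ref{lem:transfer}, applied at each step to a single vector, $\chi$ generates $M_{[n]}(\nu)$.

Give $M_{[n]}(\nu)$ the inner product for which the tuples are orthonormal, and define a homomorphism
\[\iota_w\colon M_{[n]}(\nu)\to\C\Sn_n\sigma_w,\qquad\iota_w(\bD)=\sum_g\langle\bD,g\chi\rangle\,g\sigma_w .\]
Up to sign, $\varphi_w\iota_w$ is the operator $\sum_g\langle\,\cdot\,,g\chi\rangle g\chi$. This is positive definite because the $g\chi$ span. So $\iota_w$ is injective, and by triangularity the sum of the images of the $\iota_w$ is direct. Its dimension is $n!$, by the count in Proposition~\ref{prop:extension}.

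Finally $\widehat\sigma_w=\iota_w(D_1,\dots,D_\ell)$, which gives the statement about stabilizers. The formula for $X_{G_h}$ follows from Theorem~\ref{thm:BC}.
\end{proof}

\begin{example}
Let $h=(3,3,5,5,5)$, so that $G_h$ consists of two triangles sharing a vertex. Here $\nu_1=0$ for every $w$. The words of $\G_h^4$ and their partitions are as follows.
\[\begin{array}{c|cccccccc}
\text{word}&54213&54132&45231&52341&45312&53412&35421&43521\\\hline
\lambda&(3,2)&(4,1)&(4,1)&(4,1)&(5)&(5)&(5)&(5)
\end{array}\]
Thus $H^8\cong M^{(3,2)}\oplus3M^{(4,1)}\oplus4M^{(5)}$, in agreement with \cite{Tom}. For the word $54132$ we have $I_2=\{3,4,5\}$ and $\nu_2=1$. So the sum defining $\widehat\sigma_w$ runs over three cosets of a Young subgroup, and not over a single one.
\end{example}

\begin{remark}\label{rem:lollipop}
For a lollipop, all $\epsilon_l$ are zero and $b_l=b_{l-1}+1$ for $l\ge2$. Then $\nu_l\ne0$ exactly when $w(b_l)<w(b_{l-1})$ and $p_l\ge1$. These are the positions of the solid bars in \cite{CP}, and at them $I_l=w([b_{l-1}])$. Choose the $D_l$ so that $D_1\cup\dots\cup D_l=I_l$ at these positions. Then $\widehat\sigma_w$ is the sum of the $g\sigma_w$ over the stabilizer of these intervals, which is the class defined in \cite{CP}. Hence Theorem~\ref{thm:B} contains the main theorem of that paper.
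\end{remark}

\begin{thebibliography}{99}

\bibitem{AHM} H. Abe, T. Horiguchi, and M. Masuda, \emph{The cohomology rings of regular semisimple Hessenberg varieties for $h=(h(1),n,\dots,n)$}, J. Comb. 10 (2019).

\bibitem{AN} A. Abreu and A. Nigro, \emph{Splitting the cohomology of Hessenberg varieties and $e$-positivity of chromatic symmetric functions}, arXiv:2304.10644.

\bibitem{BL} J. Bernstein and V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{BC} P. Brosnan and T. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018).

\bibitem{CHL1} S. Cho, J. Hong, and E. Lee, \emph{Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties}, Adv. Math. 423 (2023).

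\bibitem{CHL2} S. Cho, J. Hong, and E. Lee, \emph{Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety}, Int. Math. Res. Not. (2023); arXiv:2107.00863.

\bibitem{CP} S. Cho and S. Park, \emph{Permutation module decomposition of the cohomology of Hessenberg varieties associated with lollipop graphs}, arXiv:2607.03284.

\bibitem{GP} M. Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem{HP} M. Harada and M. Precup, \emph{The cohomology of abelian Hessenberg varieties and the Stanley--Stembridge conjecture}, Algebr. Comb. 2 (2019).

\bibitem{Hik} T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{HNY} J. Huh, S.-Y. Nam, and M. Yoo, \emph{Melting lollipop chromatic quasisymmetric functions and Schur expansion of unicellular LLT polynomials}, Discrete Math. 343 (2020).

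\bibitem{Hw} B.-H. Hwang, \emph{Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{Kan} W. M. Kantor, \emph{On incidence matrices of finite projective and affine spaces}, Math. Z. 124 (1972).

\bibitem{OAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026.

\bibitem{SW} J. Shareshian and M. L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016).

\bibitem{Tom} F. Tom, \emph{A signed $e$-expansion of the chromatic quasisymmetric function}, arXiv:2311.08020.

\end{thebibliography}

\end{document}
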